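\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal eigenvalue comparison on thin convex domains]
{A dimension-free comparison of Neumann eigenvalues on thin convex
domains, with optimal dependence on the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\mathbb R^n$ be a bounded convex domain within distance
$\varepsilon$ of a subspace. We prove that the inverse Neumann operators of
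$\Omega$ and of its weighted projection differ by at most
$\frac87\varepsilon^2$. The bound holds in every dimension and codimension and
for every log-concave density. For the projection onto a diameter of length
one, we determine, up to absolute factors, the best constant in the
$O(\varepsilon^2)$ comparison of the $k$th eigenvalues. It has order $(n+k)^4$
over all widths, and order $(n+k)^4\min\{n,k\}^{1/3}/k$ when
$\varepsilon(n+k)$ is small.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a thin domain, a Neumann eigenfunction of low energy can vary only a
little across the short directions. One therefore expects the bottom of the
spectrum to be governed by the projection onto the long directions, each
point being weighted by the volume of the section above it. We study the
error in this reduction for convex domains, and in particular its dependence
on the dimension and on the index of the eigenvalue.

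Let $\Om\subset\R^n$ be convex with diameter one. Suppose that $\Om$ lies
within distance $\eps$ of a diameter, and let $N$ be that segment, weighted
by the volumes of the perpendicular sections. Write $\mu_k$ and $\lambda_k$
for the $k$th positive Neumann eigenvalues of $\Om$ and $N$, so that
$\mu_k\le\lambda_k$. Jerison~\cite{Jerison} and Choi, Jerison and
Kim~\cite{CJK} compared $\mu_1$ with $\lambda_1$ in their work on the first
nodal set. Hu~\cite{Hu1} obtained an error linear in $\eps$ for all $k$, and
a quadratic error for $n=2$ and $k=1$. Quadratic terms in the width also
occur in the refinements of the Payne--Weinberger inequality by Wang and
Xu~\cite{WX} and by Amato, Bucur and Fragal\`a~\cite{ABF}, and in the
refinement of Kr\"oger's inequality by Bucur, Gentile and Henrot~\cite{BGH}.
The strongest comparison of $\mu_k$ with $\lambda_k$ known to us is the
following.

\begin{theorem}[Hu, {\cite[Theorem~2.1]{Hu2}}]\label{thm:Hu}
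For all $n\ge2$ and $k\ge1$,
\[
 \frac{\lambda_k}{1+16^n\eps^2\lambda_k}\le\mu_k\le\lambda_k,
 \qquad
 \lambda_k-\mu_k\le256^n\pi^4(k+1)^4\eps^2 .
\]
\end{theorem}

Hu also showed that the power $\eps^2$ cannot be improved. His examples have
a gap asymptotic to $\pi^2k^2\eps^2$, which leaves the size of the constant
undetermined in both $n$ and $k$. We determine its order in both.

Theorem~\ref{thm:main} replaces $16^n$ by $8/7$. It also removes the special
role of the diameter: one may project onto any subspace, and $\Om$ may carry
any log-concave density. Theorem~\ref{thm:index} gains a further factor
$\min\{n,k\}^{1/3}/k$ as long as $\eps^2\lambda_k\le1/100$. In the setting of
Theorem~\ref{thm:Hu}, the two results give
\[
 \lambda_k-\mu_k\le
 \begin{cases}
 19\pi^4(n+k)^4\eps^2&\text{for all }\eps,\\[3pt]
 C(n+k)^4\dfrac{\min\{n,k\}^{1/3}}{k}\,\eps^2
   &\text{for }\eps\le\dfrac1{63(n+k)},
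 \end{cases}
\]
with $C$ absolute. Theorem~\ref{thm:sharp} shows that both bounds are optimal
up to absolute factors, for every $n$ and $k$. In particular, in a fixed
dimension the worst gap on very thin domains has order $k^3\eps^2$.

We do not find the best numerical value that can replace $8/7$. It is at
least $4/\pi^2$, the value suggested by the Payne--Weinberger inequality.
Proposition~\ref{prop:triangle} shows that the underlying operator inequality
is false with $4/\pi^2$. Whether the eigenvalue inequality holds with that
value is left open.

The idea of comparing inverse operators is taken from~\cite{Hu2}. Our
estimates come from an integral identity, which is a Euclidean version for
vector fields of the Reilly formula with a multiplier due to Qiu and
Xia~\cite{QX}. We use it as in the twisted $\bar\partial$ estimates that go
back to Donnelly and Fefferman~\cite{DF}; see Berndtsson~\cite{Be}.
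Section~\ref{sec:identity} bounds the transverse gradient in this way, and
Section~\ref{sec:inverse} deduces the operator comparison.
Section~\ref{sec:sections} controls the motion of the sections, following the
local proofs of Pr\'ekopa's theorem in \cite{BBN,Ng,CE}.
Section~\ref{sec:ode} estimates the resulting Sturm--Liouville problem by
energy functions of Sonin type, and Section~\ref{sec:comparison} completes
the upper bounds. The examples are in Section~\ref{sec:sharp}.

\section{Statement and normalization}\label{sec:statement}

Let $n=d+m$ with $d,m\ge1$, and write points as $(x,y)\in\R^d\times\R^m$.
Throughout, $\Om$ is a nonempty bounded open convex set with
\begin{equation}\label{eq:tube}
 \Om\subset\R^d\times B^m_\eps(0),
\end{equation}
and $\rho=e^{-V}$ with $V:\Om\to\R$ convex. Norms, inner products and means
on $\Om$ refer to the measure $\rho\dd x\dd y$, and $H^1(\Om)$ consists of
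the $z\in H^1_{\rm loc}(\Om)$ with $\|z\|+\|\nabla z\|<\infty$. The letters
$c,C$ denote positive absolute constants, and $\asymp$ denotes equality up to
such factors.

We use the Payne--Weinberger inequality for log-concave densities
\cite{PW}, \cite[Theorem~1]{KL}: if $z\in H^1(\Om)$ has mean zero, then
\begin{equation}\label{eq:PW}
 \|z\|\le\pi^{-1}\diam(\Om)\,\|\nabla z\|.
\end{equation}
Applied on the pieces cut out by a fine cubical grid, it shows that
$H^1(\Om)$ embeds compactly in $L^2(\Om)$.

Let $N$ be the projection of $\Om$ to $\R^d$ with the measure $h\dd x$, where
\[
 \Om_x=\{y:(x,y)\in\Om\},\qquad h(x)=\int_{\Om_x}\rho\dd y .
\]
Put $Jv(x,y)=v(x)$. The adjoint $P=J^*$ takes means over sections. The
Neumann operators $A_\Om$ and $A_N$ are defined by the forms $\|\nabla z\|^2$
on $H^1(\Om)$ and $\|\nabla Jv\|^2$ on $\{v:Jv\in H^1(\Om)\}$. Their positive
eigenvalues, with multiplicity, are $\mu_1\le\mu_2\le\cdots$ and
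$\lambda_1\le\lambda_2\le\cdots$. On the space $\mathcal H_\Om$ of mean-zero
functions in $L^2(\Om)$, set
\[
 T=A_\Om^{-1},\qquad S=JA_N^{-1}P .
\]

\begin{theorem}\label{thm:main}
Under assumption \eqref{eq:tube},
\begin{equation}\label{eq:operator}
 \boxed{\quad 0\le T-S\le\tfrac87\eps^2I.\quad}
\end{equation}
Consequently, for every $k\ge1$,
\begin{equation}\label{eq:main}
 \frac{\lambda_k}{1+\frac87\eps^2\lambda_k}\le\mu_k\le\lambda_k .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:index}
Let $d=1$ and $\rho=1$. If $\eps^2\lambda_k\le1/100$, then
\begin{equation}\label{eq:index}
 \boxed{\quad
 0\le\frac1{\mu_k}-\frac1{\lambda_k}
 \le C\,\frac{\min\{n,k\}^{1/3}}{k}\,\eps^2 .\quad}
\end{equation}
\end{theorem}

Call $\Om$ \emph{normalized} if $d=1$, $\rho=1$, $\diam\Om=1$, and
$(0,0),(1,0)\in\overline\Om$. This is the setting of Theorem~\ref{thm:Hu}.
Let $C_{n,k}(\delta)$ be the supremum of $(\lambda_k-\mu_k)/\eps^2$ over all
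$0<\eps\le\delta$ and all normalized $\Om\subset\R^n$ satisfying
\eqref{eq:tube}.

\begin{theorem}\label{thm:sharp}
For all $n\ge2$, $k\ge1$ and $\delta>0$, we have
$C_{n,k}(\delta)\le19\pi^4(n+k)^4$. Moreover,
\[
 C_{n,k}(\delta)\asymp
 \begin{cases}
 (n+k)^4\min\{n,k\}^{1/3}/k,&\delta(n+k)\le1/63,\\
 (n+k)^4,&\delta(n+k)\ge2000 .
 \end{cases}
\]
\end{theorem}

\begin{remark*}[Relation to the width]
The projective width $W(\Om)$ of \cite{Hu1,Hu2} lies between $R$ and $2R$,
where $R$ is the radius of the smallest tube around the chosen diameter;
see \cite[Section~2]{Hu2}. So a domain of diameter $D$ satisfies
$\lambda_k-\mu_k\le19\pi^4(n+k)^4W(\Om)^2/D^4$, and the factor $(n+k)^4$ is
again optimal.
\end{remark*}

We record a one-dimensional description of $\lambda_k$ for $d=1$ and
$\rho=1$. Put $a=-h'/(2h)$. By the Brunn--Minkowski inequality $h^{1/m}$ is
concave. Hence $a$ is nondecreasing and, as measures,
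\begin{equation}\label{eq:BM}
 a'\ge2a^2/m .
\end{equation}
Let $f\in L^2(N)$ have mean zero and let $v=A_N^{-1}f$. The weak equation
says that $hv'$ is the primitive of $-hf$ vanishing at both ends. Thus
$Y=\sqrt h\,v'$ satisfies
\begin{equation}\label{eq:Y}
 \int hf^2=\int(Y'-aY)^2,\qquad \int hfv=\int Y^2 .
\end{equation}
Compactly supported $f$ are dense, and they correspond exactly to compactly
supported $Y\in H^1$. Therefore $\lambda_k$ is the $k$th min--max value of
$q(Y)/\int Y^2$ over such $Y$, where
\begin{equation}\label{eq:q}
 q(Y)=\int(Y'-aY)^2=\int\bigl(Y'^2+(a^2+a')Y^2\bigr).
\end{equation}
If $v$ is an eigenfunction with eigenvalue $\lambda$, then
\begin{equation}\label{eq:eigenY}
 Y''=(a^2+a'-\lambda)Y,\qquad \int a^2Y^2\le\lambda\int Y^2 .
\end{equation}
The inequality follows from \eqref{eq:q} by density and Fatou's lemma.

\section{An integral identity and the transverse gradient}\label{sec:identity}

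Write $\dv_\rho X=\dv X-\nabla V\cdot X$. On a smooth boundary with outward
normal $\nu$, let $\II(X,X)=X\cdot D_X\nu$. This is nonnegative when the
domain is convex. In the next lemma the integrals are taken with respect to
volume and surface measure, and $V$ need not be convex.

\begin{lemma}\label{lem:identity}
Let $\partial\Om$ be smooth and $w\in C^\infty(\overline\Om)$. Suppose that,
near the support of $w$, the function $V$ and the vector field $X$ are smooth
up to the boundary and $X$ is tangent to $\partial\Om$. Then
\begin{multline}\label{eq:identity}
 \int_\Om w\bigl[\tr\bigl((DX)^2\bigr)+\nabla^2V(X,X)\bigr]\rho
 +\int_{\partial\Om}w\,\II(X,X)\rho\\
 =\int_\Om\bigl[w(\dv_\rho X)^2+2(\dv_\rho X)\,X\cdot\nabla w
   +\nabla^2w(X,X)\bigr]\rho .
\end{multline}
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
 \tr\bigl((DX)^2\bigr)+\nabla^2V(X,X)
 =\dv_\rho(D_XX)-X\cdot\nabla\dv_\rho X .
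\]
Differentiating $X\cdot\nu=0$ along $X$ gives $D_XX\cdot\nu=-\II(X,X)$.
After integration by parts, the left side of \eqref{eq:identity} is
\[
 \int_\Om\bigl[-\nabla w\cdot D_XX+\dv_\rho(wX)\dv_\rho X\bigr]\rho .
\]
Substitute $\nabla w\cdot D_XX=X\cdot\nabla(X\cdot\nabla w)-\nabla^2w(X,X)$
and integrate by parts once more. No boundary term arises, because $X$ is
tangent.
\end{proof}

\begin{proposition}\label{prop:transverse}
For every $g\in\mathcal H_\Om$,
\begin{equation}\label{eq:transverse}
 \|\nabla_yTg\|^2\le\tfrac87\eps^2\|g\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\Om$, $V$ and $g$ are smooth up to the boundary. Define
\[
 p(y)=\frac{\cosh^2(\beta|y|)}{2\beta^2},\qquad
 \beta=\frac6{5\eps},\qquad
 K=\max_{|y|\le\eps}p=\frac{25}{72}\cosh^2\Bigl(\frac65\Bigr)\eps^2
 <\frac87\eps^2 .
\]
At $|y|=r$, the Hessian of $\log p$ in $\R^m$ has radial eigenvalue
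$2\beta^2/\cosh^2(\beta r)=1/p$. Its other eigenvalues equal
$2\beta\tanh(\beta r)/r$. These are at least $1/p$, since
$\sinh t\cosh t\ge t$ for $t\ge0$.

Apply Lemma~\ref{lem:identity} with $X=\nabla Tg$ and $w=K-p\ge0$. Here
$\dv_\rho X=-g$ and $DX$ is symmetric, so the left side of
\eqref{eq:identity} is nonnegative. The bracket on the right is
\begin{align*}
 Kg^2-pg^2+2g\,X\cdot\nabla p-\nabla^2p(X,X)
 &\le Kg^2+\frac{(X\cdot\nabla p)^2}{p}-\nabla^2p(X,X)\\
 &=Kg^2-p\,(\nabla^2\log p)(X,X)\\
 &\le Kg^2-|\nabla_yTg|^2 .
\end{align*}
Integration gives \eqref{eq:transverse} in the smooth case.

In general, by density we may take $g\in C_c^\infty(\Om)$. Exhaust $\Om$ by
smooth convex domains $\Om_j\Subset\Om$. Mollify $V$ to obtain smooth convex
functions $V_j$ with $|V_j-V|\le1/j$ on $\overline\Om_j$. Let $u_j$ be the
mean-zero solution of the Neumann problem on $(\Om_j,e^{-V_j})$ whose datum
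is $g$ minus its mean. These means tend to zero. By \eqref{eq:PW}, the zero
extensions of $u_j$ and $\nabla u_j$ are bounded in $L^2(\Om)$. Along a
subsequence they converge weakly to $u$ and $\nabla u$ for some
$u\in H^1(\Om)$. The weak equation passes to the limit, so
$\nabla u=\nabla Tg$. Lower semicontinuity of the norm completes the proof.
\end{proof}

\section{Dimension-free comparison of inverse operators}\label{sec:inverse}

For $t>0$, let $\Om^t=\{(x,ty):(x,y)\in\Om\}$ carry the image of the measure
on $\Om$. Its weighted projection is still $N$. Pulled back to $\Om$, its
Dirichlet form is
\[
 \mathcal E_t(z)=\|\nabla_xz\|^2+t^{-2}\|\nabla_yz\|^2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g\in\mathcal H_\Om$ we have
\begin{equation}\label{eq:variational}
 \langle Tg,g\rangle=\max_{z\in H^1(\Om)}
 \bigl(2\langle g,z\rangle-\|\nabla z\|^2\bigr),
\end{equation}
and $\langle Sg,g\rangle$ is the same maximum restricted to functions
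$z=Jv$. Hence $T\ge S$.

For $0<t\le1$, let $u_t$ be the mean-zero function with
$\mathcal E_t(u_t,z)=\langle g,z\rangle$ for all $z\in H^1(\Om)$. The domain
$\Om^t$ satisfies \eqref{eq:tube} with radius $t\eps$, so
Proposition~\ref{prop:transverse} gives
\[
 t^{-2}\|\nabla_yu_t\|^2\le\tfrac87t^2\eps^2\|g\|^2 .
\]
The field $X_t=(\nabla_xu_t,\,t^{-2}\nabla_yu_t)$ satisfies
$\langle X_t,\nabla z\rangle=\langle g,z\rangle$ for all $z$. By
\eqref{eq:variational},
\begin{equation}\label{eq:flux}
 \langle Tg,g\rangle\le\|X_t\|^2
 \le\mathcal E_t(u_t)+\tfrac87\eps^2\|g\|^2 .
\end{equation}

The functions $u_t$ are bounded in $H^1(\Om)$, and $\nabla_yu_t\to0$ as
$t\to0$. Since sections are connected, $u_t\rightharpoonup Jv$ for some $v$
along a sequence $t\to0$. Moreover,
\[
 \mathcal E_t(u_t)=2\langle g,u_t\rangle-\mathcal E_t(u_t)
 \le2\langle g,u_t\rangle-\|\nabla u_t\|^2 .
\]
The upper limit of the right side along this sequence is at most
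$2\langle g,Jv\rangle-\|\nabla Jv\|^2\le\langle Sg,g\rangle$. Together with
\eqref{eq:flux}, this proves \eqref{eq:operator}. The $k$th largest
eigenvalues of $T$ and $S$ are $1/\mu_k$ and $1/\lambda_k$, so
\eqref{eq:main} follows by min--max.
\end{proof}

\section{The motion of the sections}\label{sec:sections}

In this section and the next, $d=1$, $\rho=1$, and $\Om$ is smooth and
strictly convex. Fix a compact interval $\mathcal I$ inside the open
projection of $\Om$, whose interior contains a maximum point $x_0$ of $h$.
Thus $a$ is smooth on $\mathcal I$ and $a(x_0)=0$.

Write $\nu=(\nu_x,\nu_y)$. On each section, solve
\[
 \Delta_y\psi=h'/h\quad\text{in }\Om_x,\qquad
 \nu_x+\nabla_y\psi\cdot\nu_y=0\quad\text{on }\partial\Om_x,
 \qquad P\psi=0 .
\]
The compatibility condition is the first variation formula
$h'=-\int_{\partial\Om_x}\nu_x/|\nu_y|$. The sections vary smoothly, so
elliptic regularity makes $\psi$ smooth in $(x,y)$ up to the boundary over
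$\mathcal I$. Define
\[
 \theta=\nabla_y\psi,\qquad X=(1,\theta),\qquad \gamma=P(|\theta|^2).
\]
Then $X$ is tangent to $\partial\Om$ and $\dv(X/h)=0$. The function $\gamma$
is the mean square speed of the section.

\begin{lemma}\label{lem:gamma}
For every interval $E\subset\mathcal I$ and every
$\zeta\in H^1_0(\mathcal I)$,
\begin{align}
 \int_E\gamma&\le13\eps^2\Bigl(\frac1{|E|}+\int_Ea'\Bigr),\label{eq:mass}\\
 \int_{\mathcal I}\gamma\zeta^2
 &\le10\eps^2\int_{\mathcal I}(\zeta'^2+a'\zeta^2).\label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:identity} with the density $1/h$ and with
$w=\chi(x)\xi(y)$, where $\chi$ is a test function on $\mathcal I$ and $\xi$
is affine. The weighted divergence of $X$ vanishes, and
\[
 \tr\bigl((DX)^2\bigr)=|\nabla_y\theta|^2,\qquad
 \nabla^2(\log h)(X,X)=-2a' .
\]
Let $\Gamma_x$ be the nonnegative measure on $\overline{\Om_x}$ given by
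\[
 \int\xi\dd\Gamma_x=P\bigl(\xi|\nabla_y\theta|^2\bigr)(x)
 +\frac1{h(x)}\int_{\partial\Om_x}\xi\,\frac{\II(X,X)}{|\nu_y|}.
\]
The relation $\int_\Om X\cdot\nabla w/h=0$ says that
$(P\xi)'=P(\theta\cdot\nabla\xi)$. So the right side of \eqref{eq:identity}
equals $\int(\chi''P\xi+2\chi'(P\xi)')=-\int\chi(P\xi)''$, and we obtain
\[
 \int\xi\dd\Gamma_x=2a'P\xi-(P\xi)'' .
\]

The choice $\xi=1$ shows that $\Gamma_x$ has mass $2a'$. In particular,
$P(|\nabla_y\theta|^2)\le2a'$. Taking the coordinates of $y$ for $\xi$, we
see that the barycenter $b=Py$ satisfies
\[
 |b|\le\eps,\qquad b'=P\theta,\qquad |b''|\le4\eps a' .
\]
Inequality \eqref{eq:PW}, applied on $\Om_x$ to the components of
$\theta-P\theta$, now gives
\[
 \gamma\le|b'|^2+\frac{8\eps^2}{\pi^2}a'\le|b'|^2+\eps^2a' .
\]

The mean of $b'$ over $E$ has length at most $2\eps/|E|$, so
$\sup_E|b'|\le2\eps/|E|+4\eps\int_Ea'$. Integration by parts gives
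\[
 \int_E|b'|^2\le2\eps\sup_E|b'|+4\eps^2\int_Ea'
 \le\frac{4\eps^2}{|E|}+12\eps^2\int_Ea' ,
\]
which proves \eqref{eq:mass}. Similarly,
\[
 \int\zeta^2|b'|^2\le2\eps\int|\zeta\zeta'||b'|+4\eps^2\int a'\zeta^2
 \le\frac12\int\zeta^2|b'|^2+2\eps^2\int\zeta'^2+4\eps^2\int a'\zeta^2,
\]
which proves \eqref{eq:hardy}.
\end{proof}

Let $G$ be the part of $\Om$ above the interior of $\mathcal I$, and write
$\mu_k(G)$, $\lambda_k(G)$ for its two sets of eigenvalues. For $0\le s\le2$,
let $\Lambda(s)$ be the $k$th eigenvalue of
\begin{equation}\label{eq:SL}
 -Y''+(a^2+a')Y=\Lambda(1+s\gamma)Y,\qquad Y\in H^1_0(\mathcal I).
\end{equation}
It is nonincreasing in $s$, and $\Lambda(0)=\lambda_k(G)$ by \eqref{eq:q}.

\begin{lemma}\label{lem:reduction}
We have $1/\mu_k(G)\le\max\{1/\Lambda(2),\eps^2\}$.
\end{lemma}

\begin{proof}
All operators in this proof refer to $G$. Given $g$ of mean zero, put
$f=Pg$, $v=A_N^{-1}f$ and $Y=\sqrt h\,v'$. The field $v'X$ has divergence
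$-f$ and zero normal component on $\partial G$. Applying \eqref{eq:PW} on the
sections, we find
\begin{align*}
 \langle g,z\rangle
 &=\langle v'X,\nabla z\rangle+\langle g-Jf,z-JPz\rangle\\
 &\le\|Jv'\|\,\|z_x\|
 +\Bigl(\|v'\theta\|+\frac{2\eps}\pi\|g-Jf\|\Bigr)\|\nabla_yz\| .
\end{align*}
By \eqref{eq:variational},
\[
 \langle Tg,g\rangle\le\int(1+2\gamma)Y^2+\eps^2\|g-Jf\|^2 .
\]
In view of \eqref{eq:Y}, the integral is at most $\|Jf\|^2/\Lambda(2)$ once
$f$ satisfies $k-1$ suitable linear conditions. Since
$\|g\|^2=\|Jf\|^2+\|g-Jf\|^2$, min--max gives the claim.
\end{proof}

\section{An estimate for the one-dimensional eigenfunctions}\label{sec:ode}

\begin{proposition}\label{prop:ode}
Let $k\ge3$ and $0\le s\le2$, and let $Y$ be the $k$th eigenfunction of
\eqref{eq:SL}. If $\tau=\eps^2\Lambda(s)\le1/80$, then
\[
 \int\gamma Y^2\le C\tau\,\frac{\min\{n,k\}^{1/3}}{k}\int Y^2 .
\]
\end{proposition}

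\begin{proof}
A dilation of $\R^n$ preserves $\tau$ and the values of $\gamma$. We may
therefore assume that $\Lambda(s)=1$, $\eps^2=\tau$ and $\int Y^2=1$.

\smallskip
\emph{Step 1: a nodal interval of small amplitude.}
Let $E$ be one of the $k$ nodal intervals of $Y$. Multiply \eqref{eq:SL} by
$Y$, integrate over $E$, and use \eqref{eq:hardy} with $10s\tau\le1/4$. This
gives
\[
 \frac34\int_EY'^2+\int_Ea^2Y^2\le\int_EY^2 .
\]
Consequently $E$ meets the set $\{|a|<1\}$, its length exceeds $2$, and
\[
 \max_EY^2\le\int_E|YY'|\le2\int_EY^2 .
\]
Since $a$ is monotone, $Q=\{x\in\mathcal I:|a(x)|\le1\}$ is an interval
$[x_-,x_+]$. It meets the first and last nodal intervals, so it contains the
other $k-2$. Hence $|Q|\ge2$, and there is $x_1\in Q$ with
\begin{equation}\label{eq:x1}
 Y'(x_1)=0,\qquad Y(x_1)^2\le\frac2{k-2}\le\frac6k .
\end{equation}

\smallskip
\emph{Step 2: propagation of the bound.}
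We work on $Q_+=[x_0,x_+]$, where $0\le a\le1$. The interval $Q_-=[x_-,x_0]$
is treated by reflection. For $0<t\le1/2$ put
\[
 E_t=\{x\in Q_+:a(x)\ge1-t^2\}.
\]
On $E_t$, inequality \eqref{eq:BM} gives $a'\ge1/m$. So $|E_t|$ is continuous
and nondecreasing in $t$, and $|E_t|\le mt^2$. Let $\kappa$ be the largest
$t\le1/2$ with $t|E_t|\le1$. Then
\begin{equation}\label{eq:kappa}
 \kappa\ge\tfrac12m^{-1/3},
\end{equation}
and $|E_\kappa|=1/\kappa$ if $\kappa<1/2$. Set $\alpha=\min\{a,1-\kappa^2\}$
and write the equation as
\[
 Y''=(\alpha^2-1+\alpha'+e)Y,\qquad
 e=(a^2-\alpha^2)+(a-\alpha)'-s\gamma .
\]
We claim that
\begin{equation}\label{eq:error}
 \int_{Q_+}\frac{|e|}{\sqrt{1-\alpha}}\le C .
\end{equation}
The first two terms of $e$ are nonnegative and supported in $E_\kappa$, where
$\sqrt{1-\alpha}=\kappa$. Their integral is at most
$2\kappa^2|E_\kappa|+\kappa^2\le3\kappa$. For the last term we use
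\[
 \frac1{\sqrt{1-\alpha}}\le2+\int_\kappa^{1/2}\mathbf 1_{E_t}\frac{\dd t}{t^2}.
\]
By \eqref{eq:mass}, we have $\int_Q\gamma\le C\tau$, and
$\int_{E_t}\gamma\le13\tau(\kappa+t^2)$ for $\kappa<t\le1/2$. Since
$\int_\kappa^{1/2}(\kappa+t^2)t^{-2}\dd t\le3/2$, the claim follows.

Consider the positive function $H=Y'^2+(1-\alpha^2)Y^2$. It satisfies
\[
 H'=\alpha'Z+2eYY',\qquad Z=2(YY'-\alpha Y^2),
\]
and $2|YY'|\le H/\sqrt{1-\alpha}$. The identities
\[
 H-(1+\alpha)Z=\bigl(Y'-(1+\alpha)Y\bigr)^2,\qquad
 H+(1-\alpha)Z=\bigl(Y'+(1-\alpha)Y\bigr)^2,
\]
together with $\alpha'\ge0$, imply
\[
 \Bigl(\log\frac H{1+\alpha}\Bigr)'\le\frac{|e|}{\sqrt{1-\alpha}},\qquad
 \Bigl(\log\frac H{1-\alpha}\Bigr)'\ge-\frac{|e|}{\sqrt{1-\alpha}} .
\]
By \eqref{eq:error}, therefore,
\begin{equation}\label{eq:H}
 H(x)\le CH(x_0),\qquad H(x_0)\le C\,\frac{H(x)}{1-\alpha(x)}
 \qquad(x\in Q_+).
\end{equation}
The same holds on $Q_-$, with its own $\kappa$ and with
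$\alpha=\min\{|a|,1-\kappa^2\}$. The value $H(x_0)$ is common to both sides.

At $x_1$ we have $H/(1-\alpha)=(1+\alpha)Y^2\le12/k$. So \eqref{eq:H} gives,
throughout $Q$,
\begin{equation}\label{eq:B}
 |Y'|\le B,\qquad |Y|\le\frac B{\sqrt{1-\alpha}},\qquad
 \text{where }B=Ck^{-1/2}.
\end{equation}
Put $M=\max_Q|Y|$. By \eqref{eq:kappa} and \eqref{eq:B}, $M\le2m^{1/3}B$.
Since $Y$ has a zero in $Q$, we also have $M^3\le3\int_QY^2|Y'|\le3B$. These
two bounds yield
\begin{equation}\label{eq:MB}
 MB\le C\min\{n^{1/3}k^{-1},\,k^{-2/3}\}
 =C\,\frac{\min\{n,k\}^{1/3}}k .
\end{equation}

\smallskip
\emph{Step 3: an envelope without oscillation.}
On $Q_+$ define
\[
 \zeta(x)=\min\Bigl\{\max_{[x_0,x]}|Y|,\ \max_{[x,x_+]}|Y|\Bigr\}.
\]
Define $\zeta$ symmetrically on $Q_-$, and put $\zeta=|Y|$ outside $Q$. Then
$\zeta\ge|Y|$, with equality at $x_-$, $x_0$ and $x_+$, so
$\zeta\in H_0^1(\mathcal I)$. On each of $Q_\pm$, the function $\zeta$ is
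$B$-Lipschitz and unimodal, with values in $[0,M]$. Hence
\[
 \int_Q\zeta'^2\le4MB .
\]
Since $|a|$ increases away from $x_0$, \eqref{eq:B} gives
$\zeta\le B/\sqrt{1-|a|}$ on $Q$. Hence
\[
 \int_Qa'\zeta^2\le MB\int_{-1}^1\frac{\dd t}{\sqrt{1-|t|}}=4MB .
\]
Outside $Q$ we have $a^2\ge1$. Multiplying the equation by $Y$ and
integrating there gives
\[
 \int_{\mathcal I\setminus Q}(Y'^2+a'Y^2)\le2MB+2\int\gamma Y^2 .
\]
Inserting these three bounds in \eqref{eq:hardy}, we obtain
\[
 \int\gamma Y^2\le\int\gamma\zeta^2\le100\tau MB+20\tau\int\gamma Y^2 .
\]
The last term is absorbed because $20\tau\le1/4$, and \eqref{eq:MB} finishes
the proof.
\end{proof}

\section{Eigenvalue comparison and dependence on the index}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
For $k\le2$ the assertion follows from Theorem~\ref{thm:main}, so let
$k\ge3$. Consider first a domain $G$ as in Section~\ref{sec:sections}, with
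$\eps^2\lambda_k(G)\le1/80$. The eigenvalues of \eqref{eq:SL} are simple, so
$\Lambda$ is smooth in $s$. By Proposition~\ref{prop:ode},
\[
 \frac{\mathrm d}{\mathrm ds}\frac1\Lambda
 =\frac1\Lambda\,\frac{\int\gamma Y^2}{\int(1+s\gamma)Y^2}
 \le C\eps^2\,\frac{\min\{n,k\}^{1/3}}k .
\]
Integrate over $0\le s\le2$. Since $\eps^2\le1/\lambda_k(G)\le1/\Lambda(2)$,
Lemma~\ref{lem:reduction} gives \eqref{eq:index} for $G$.

For general $\Om$, choose domains $G_j$ of this type with
$\Om'_j\subset G_j\subset\Om$. Here $\Om'_j$ is the image of $\Om$ under a
homothety about a fixed interior point, with ratio tending to one. It
remains to check that $\mu_k(G_j)\to\mu_k$ and $\lambda_k(G_j)\to\lambda_k$.

Restricting the eigenfunctions of $\Om$ and of $N$ gives the two upper
limits. For the lower limits, the $G_j$ satisfy a uniform cone condition. By
the Sobolev inequality, their first $k+1$ normalized eigenfunctions of either
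kind are bounded in $L^p(G_j)$ for some $p>2$. The $L^2$ mass of these
functions outside $\Om'_j$ therefore tends to zero. Restrict them to
$\Om_j'$ and dilate to obtain test functions on $\Om$. This operation
preserves independence of $y$, so min--max gives both lower limits.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:sharp}]
For normalized $\Om$, concavity of $h^{1/m}$ on $(0,1)$ gives $|a|\le2m$ on
$[1/4,3/4]$. Test \eqref{eq:q} on the span of the first $k$ Dirichlet sine
functions of this interval. The result is
\begin{equation}\label{eq:Kroger}
 \lambda_k\le(2\pi k+2m)^2\le4\pi^2(n+k)^2 .
\end{equation}
(For the sharp form of this bound, see \cite{Kr,HM}.) Now
\[
 \lambda_k-\mu_k\le\lambda_k^2\Bigl(\frac1{\mu_k}-\frac1{\lambda_k}\Bigr).
\]
Theorem~\ref{thm:main} thus gives
$C_{n,k}(\delta)\le\frac87\cdot16\pi^4(n+k)^4\le19\pi^4(n+k)^4$. If
$\eps(n+k)\le1/63$, then \eqref{eq:Kroger} gives $\eps^2\lambda_k\le1/100$,
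and Theorem~\ref{thm:index} applies.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

In this section $d=1$ and $\rho=1$. Suppose that $\overline\Om$ contains
$(0,0)$ and $(D,0)$, and that
\begin{equation}\label{eq:cone}
 |y|\le\min\{x,D-x\}\quad\text{on }\Om .
\end{equation}
Then these two points are the endpoints of a diameter. Indeed, for $x\le x'$
the distance between $(x,y)$ and $(x',y')$ is at most
$x'-x+|y|+|y'|\le D$.

\subsection{The thin range}

We use test functions corrected by the distance to the barycenter, a device
that also appears in \cite{BGH}.

\begin{lemma}\label{lem:first}
Let $\lambda_k$ be simple, with eigenfunction $v$ normalized by
$\int hv^2=1$. If $b_1=Py_1$ is $C^1$ on an open interval $E$, then
\[
 \liminf_{t\to0}\frac{\lambda_k-\mu_k(\Om^t)}{t^2}\ge\int_Ehv'^2b_1'^2 .
\]
\end{lemma}

\begin{proof}
For $\xi\in C^1_c(E)$, put $z=Jv+t^2\xi(x)(y_1-b_1(x))$. Then $Pz=v$,
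$\|z\|^2=1+O(t^4)$, and
\[
 \mathcal E_t(z)=\lambda_k-t^2\int h(2v'b_1'\xi-\xi^2)+O(t^4).
\]
The lifts of the $k$ lower eigenfunctions of $N$, including the constant, are
orthogonal to $z$ in $L^2$. Their $\mathcal E_t$-products with $z$ are
$O(t^2)$. Since $\lambda_k$ is simple, the largest Rayleigh quotient on the
span of these functions and $z$ is $\mathcal E_t(z)+O(t^4)$. Apply min--max
and take the supremum over $\xi$.
\end{proof}

\begin{proposition}\label{prop:thin}
For all $n\ge2$, $k\ge1$ and $\delta>0$,
\[
 C_{n,k}(\delta)\ge c(n+k)^4\min\{n,k\}^{1/3}/k .
\]
\end{proposition}

\begin{proof}
The domain consists of a cone, a cylinder and a wedge. The length of the
cylinder will be tuned so that the $k$th eigenfunction resonates with the
wedge. Put
\[
 \sigma=\min\{n,k\}^{1/3},\qquad \beta=\frac\sigma{2n},\qquad \ell=m\beta .
\]
Then $\beta<1/2$, $\sigma/4\le\ell\le\sigma/2$ and $\beta\le1/(4\ell^2)$.
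Write $y=(y_1,y')$ and define
\[
 K=\{0<y_1<\beta,\ |y'|<\beta r(y_1)\},\qquad
 r(u)=\min\{1-u,\ 4(1-u/\beta)\}.
\]
When $n=2$, this means $K=(0,\beta)$. Let $y_*=(\beta,0)\in\overline K$. For
parameters $L\ge0$ and $L_0>0$, define $\Om$ by its sections:
\[
 \Om_x=
 \begin{cases}
 y_*+\dfrac{x+L+L_0}{L_0}(K-y_*),&-L-L_0<x<-L,\\[4pt]
 K,&-L\le x\le0,\\
 K\cap\{y_1>x/m\},&0<x<\ell .
 \end{cases}
\]
This is the intersection of the half-space $\{y_1>x/m\}$ with a convex
half-cylinder capped by a cone, so it is convex. Near each end, $h$ is a
multiple of the $m$th power of the distance to that end, and finite energy
selects the regular Bessel solution. By Sturm oscillation theory, the
$\lambda_j$ are simple, and the function $Y$ belonging to $\lambda_j$ has
exactly $j-1$ interior zeros.

\smallskip
\emph{The wedge.}
For $0<x<\ell$ and $u=x/m$,
\[
 2a(x)=\frac{r(u)^{m-1}}{m\int_u^\beta r^{m-1}} .
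\]
We have $r(u)\le1-u$, with equality for $u\le3\beta/4$. For $u\le\beta/2$ we
also have $(1-3\beta/4)^m\le e^{-\ell/4}(1-u)^m$. Hence
\[
 1\le2a\le\frac1{(1-\beta/2)(1-e^{-\ell/4})}\le1+\frac C{\ell^2}
 \qquad\text{on }(0,\ell/2).
\]
By monotonicity, $a\ge1/2$ on all of $(0,\ell)$.

Let $\omega^2$ be the first positive eigenvalue of $((0,\ell),h\dd x)$. We
claim that
\begin{equation}\label{eq:omega}
 \tfrac14\le\omega^2\le\tfrac14+C\ell^{-2}.
\end{equation}
The lower bound follows from \eqref{eq:q}. For the upper bound, test with
$\sin(2\pi x/\ell)$ on $(0,\ell/2)$, writing
$q(Y)=\int(Y'^2+a^2Y^2-(2a-1)YY')$. In particular, $\omega\asymp1$.

Let $Y_0>0$ be the corresponding solution of \eqref{eq:eigenY}, with
$Y_0(0)=0$ and $Y_0'(0)=1$. By \eqref{eq:omega},
$Y_0''\ge-\kappa^2Y_0$ with $\kappa=C/\ell$, where we take $C\ge\pi$. Sturm
comparison gives $Y_0\ge\kappa^{-1}\sin\kappa x$ on $(0,\pi/\kappa)$. Thus
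\begin{equation}\label{eq:wedge}
 \int_0^\ell Y_0^2\ge c\ell^3\ge c\sigma^3 .
\end{equation}

Next, $b_1(x)$ is the mean of the nonincreasing probability density $p$
proportional to $r^{m-1}$ on $(u,\beta)$. A density bounded by $p(u)$ and
supported to the right of $u$ has mean at least $u+1/(2p(u))$. Therefore
\begin{equation}\label{eq:bary}
 b_1'=\frac1m\,p(u)(b_1-u)\ge\frac1{2m}\qquad\text{on }(0,\ell).
\end{equation}

\smallskip
\emph{The cone and the cylinder.}
Take $L_0=m/(4\omega)$, so that $|a|\ge2\omega$ on the cone. If $k=1$, take
$L=0$. Then \eqref{eq:q} gives $1/4\le\lambda_1\le\omega^2$.

If $k\ge2$, consider the solution of the equation in \eqref{eq:eigenY} with
$\lambda=\omega^2$ that is regular at the apex. It has no other zero on the
closed cone, since $a^2+a'>\omega^2$ there. On the cylinder it is a sinusoid
of frequency $\omega$. Choose $L$ so that its $(k-1)$st zero falls at $x=0$.
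Then
\[
 (k-2)\pi/\omega\le L\le(k-1)\pi/\omega .
\]
A multiple of this solution joins $Y_0$ to form an eigenfunction with $k-1$
interior zeros. Hence $\lambda_k=\omega^2$. This eigenfunction equals
$\omega^{-1}\sin\omega x$ on the cylinder, where its squared integral is at
most $Ck$.

In both cases, \eqref{eq:eigenY} shows that the cone carries at most one
quarter of $\int Y^2$ for the $k$th eigenfunction. Using \eqref{eq:wedge} and
$\sigma^3\le k$, we conclude that
\[
 \int_0^\ell Y^2\ge c\,\frac{\sigma^3}k\int Y^2 .
\]
For the normalized eigenfunction, $\int Y^2=\lambda_k\ge1/4$. So
Lemma~\ref{lem:first} and \eqref{eq:bary} give, for all small $t$,
\begin{equation}\label{eq:thin}
 \lambda_k-\mu_k(\Om^t)\ge c\,\frac{\sigma^3t^2}{n^2k}.
\end{equation}

\smallskip
\emph{Normalization.}
Move the left endpoint $(-L-L_0,y_*)$ to the origin. Both ends of $\Om$ are
conical points on the axis, so $\Om^t$ satisfies \eqref{eq:cone} for small
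$t$, with
\[
 D=L_0+L+\ell\ge c(n+k).
\]
It lies in the tube of radius $2\beta t=\sigma t/n$. Dilation by $1/D$
produces a normalized domain with $\eps=\sigma t/(nD)$, which is at most
$\delta$ for small $t$. The eigenvalues are multiplied by $D^2$. By
\eqref{eq:thin}, the gap divided by $\eps^2$ is at least $cD^4\sigma/k$.
\end{proof}

\subsection{The full range}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:sharp}]
Proposition~\ref{prop:thin} gives the first lower bound. It also gives the
second when $k<10^4$. Suppose that $k\ge10^4$, and put
\[
 \eps=\frac{2000}{n+k}\le\frac15,\qquad
 \ell=\frac k{2(n+k)},\qquad
 K=\Bigl(-\frac\eps2,\frac\eps2\Bigr)\times B^{n-2}_{\eps/2}(0).
\]
Let $E\subset(0,1)$ be the centered interval of length $\ell$. Let $r$ be the
trapezoidal function that equals one on $E$, vanishes at $0$ and $1$, and is
affine on the two remaining intervals. Its nonzero slopes have absolute value
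between $2$ and $4$. The domain with sections $\Om_x=r(x)K$ satisfies
\eqref{eq:tube} and \eqref{eq:cone} with $D=1$, so it is normalized.

Formula \eqref{eq:q} gives $\lambda_k\ge\pi^2k^2$. Outside $E$ we have
$|a|\ge m$. If $Y$ is orthogonal on $E$ to the first $k-1$ Neumann
eigenfunctions of $E$, counting the constant, then
\[
 \int_EY'^2\ge\frac{(k-1)^2\pi^2}{\ell^2}\int_EY^2\ge m^2\int_EY^2 .
\]
Hence $\lambda_k\ge m^2$ as well, and so $\lambda_k\ge(n+k)^2/4$.

Put $p=\lceil k/100\rceil\le k/50$. On $E\times K$, take the products of the
first $p$ Dirichlet sine functions of $E$ with
$\cos(j\pi(y_1/\eps+1/2))$, $0\le j\le100$, and extend them by zero. They
span a subspace of $H^1(\Om)$ of dimension $101p\ge k+1$. Therefore
\[
 \mu_k\le\pi^2\Bigl(\frac{p^2}{\ell^2}+\frac{10^4}{\eps^2}\Bigr)
 \le\pi^2\Bigl(\frac1{625}+\frac1{400}\Bigr)(n+k)^2\le\frac{(n+k)^2}{20}.
\]
Thus $\lambda_k-\mu_k\ge(n+k)^2/5=c(n+k)^4\eps^2$.
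\end{proof}

These domains satisfy $1/\mu_k-1/\lambda_k\ge c\eps^2$ and
$\eps^2\lambda_k\le C$ for all $k\ge10^4$. So the smallness assumption in
Theorem~\ref{thm:index} can be relaxed by at most an absolute factor.

\subsection{The numerical constant}

For the rectangle $(0,\ell)\times(-\eps,\eps)$ with $\ell<2\eps$,
\[
 \frac1{\mu_1}-\frac1{\lambda_1}=\frac{4\eps^2-\ell^2}{\pi^2}.
\]
Hence the constant $8/7$ in \eqref{eq:main} cannot be lowered below
$4/\pi^2$. For \eqref{eq:operator}, even that value is too small.

\begin{proposition}\label{prop:triangle}
There is a planar triangle satisfying \eqref{eq:tube} for which
$\|T-S\|>4\eps^2/\pi^2$.
\end{proposition}

\begin{proof}
Let $\Om=\{|x|<1,\ 0<y<h(x)\}$ with $h=1-|x|$. Let $\phi$ be smooth and odd,
zero near $0$ and constant near $\pm1$. Put
\[
 z=\phi(x)+\operatorname{sgn}(x)\,h\phi'\cos(\pi y/h).
\]
This function is smooth on $\overline\Om$ and has mean zero. Since
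$\int_0^1\pi u\sin\pi u\dd u=1$, it satisfies $P(z_x)=0$. Furthermore,
\[
 \|z\|^2-\frac{\|z_y\|^2}{\pi^2}
 =\int h\phi^2-\frac12\int h(1-h^2)\phi'^2
 \ge\int h\phi^2-\int|x|\phi'^2 .
\]
Let $\phi$ tend to $\operatorname{sgn}x$ through logarithmic cutoffs at the
origin. The right side then tends to $1$. We can therefore fix $\phi$ so that
$s=\|z\|^2/\|z_y\|^2>1/\pi^2$.

Let $T_t$ be the inverse Neumann operator of $\Om^t$, pulled back to $\Om$.
Use $Sz+st^2z$ as a test function in \eqref{eq:variational} for $T_t$, with
$g=z$. The cross term in the energy vanishes because $P(z_x)=0$. We obtain
\[
 \langle(T_t-S)z,z\rangle\ge st^2\|z\|^2-s^2t^4\|z_x\|^2 .
\]
So $\|T_t-S\|>t^2/\pi^2$ for small $t$. After a translation, $\Om^t$
satisfies \eqref{eq:tube} with $\eps=t/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} V. Amato, D. Bucur and I. Fragal\`a,
\emph{The geometric size of the fundamental gap}, preprint, 2024.

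\bibitem{BBN} K. Ball, F. Barthe and A. Naor,
\emph{Entropy jumps in the presence of a spectral gap},
Duke Math. J. \textbf{119} (2003), 41--63.

\bibitem{Be} B. Berndtsson,
\emph{The extension theorem of Ohsawa--Takegoshi and the theorem of
Donnelly--Fefferman}, Ann. Inst. Fourier \textbf{46} (1996), 1083--1094.

\bibitem{BGH} D. Bucur, A. Gentile and A. Henrot,
\emph{Quantitative Kr\"oger inequalities for Neumann eigenvalues of convex
domains}, arXiv:2604.13246.

\bibitem{CJK} S. Choi, D. Jerison and I. Kim,
\emph{Locating the first nodal set in higher dimensions},
Trans. Amer. Math. Soc. \textbf{361} (2009), 5111--5137.

\bibitem{CE} D. Cordero-Erausquin and A. Eskenazis,
\emph{Concavity principles for weighted marginals}, arXiv:2506.16941.

\bibitem{DF} H. Donnelly and C. Fefferman,
\emph{$L^2$-cohomology and index theorem for the Bergman metric},
Ann. of Math. \textbf{118} (1983), 593--618.

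\bibitem{HM} A. Henrot and M. Michetti,
\emph{Optimal bounds for Neumann eigenvalues in terms of the diameter},
arXiv:2211.16849.

\bibitem{Hu1} Q. Hu,
\emph{Multiple eigenvalues and the width}, arXiv:2512.15050.

\bibitem{Hu2} Q. Hu,
\emph{A quadratic comparison of Neumann eigenvalues on thin convex domains in
arbitrary dimension}, arXiv:2609.13710.

\bibitem{Jerison} D. Jerison,
\emph{Locating the first nodal line in the Neumann problem},
Trans. Amer. Math. Soc. \textbf{352} (2000), 2301--2317.

\bibitem{KL} B. Klartag and J. Lehec,
\emph{Isoperimetric inequalities in high-dimensional convex sets},
arXiv:2406.01324.

\bibitem{Kr} P. Kr\"oger,
\emph{On upper bounds for high order Neumann eigenvalues of convex domains in
Euclidean space}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1665--1669.

\bibitem{Ng} V. H. Nguyen,
\emph{A local proof of the dimensional Pr\'ekopa's theorem}, arXiv:1404.4525.

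\bibitem{PW} L. E. Payne and H. F. Weinberger,
\emph{An optimal Poincar\'e inequality for convex domains},
Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem{QX} G. Qiu and C. Xia,
\emph{A generalization of Reilly's formula and its applications to a new
Heintze--Karcher type inequality}, arXiv:1405.4518.

\bibitem{WX} H. Wang and G. Xu,
\emph{The first Neumann eigenvalue and the width}, arXiv:2407.13984.

\end{thebibliography}
\end{document}
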